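\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ec}{co}
\DeclareMathOperator{\ecc}{\overline{\mathrm{co}}}

\begin{document}
\title{Numerical index, duality and isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

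\begin{abstract}
We construct a Banach space with numerical index~$1$ whose dual is not isomorphic to any Banach space with numerical index~$1$. Over either scalar field, it can be an Asplund subspace of $\ell_\infty$, and the numerical index of its dual can be any admissible number smaller than~$1$. In the real case there is also a separable example.
\end{abstract}

\maketitle

\section{Introduction}
The numerical index, which goes back to G.~Lumer (see \cite{DMPW}), measures how well the numerical ranges of the operators on a Banach space control their norms. Let $X$ be a real or complex Banach space with closed unit ball $B_X$, unit sphere $S_X$ and dual $X^*$. The \emph{numerical radius} of a bounded linear operator $T$ on $X$ and the \emph{numerical index} of $X$ are
\begin{align*}
v(T)&:=\sup\{|f(Tx)|\ :\ x\in S_X,\ f\in S_{X^*},\ f(x)=1\},\\
n(X)&:=\inf\{v(T)\ :\ \|T\|=1\}.
\end{align*}
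The possible values of $n(X)$ fill the interval $[n_0,1]$, where $n_0=0$ for real scalars and $n_0=1/\e$ for complex scalars, and all of them occur in dimension two \cite{DMPW}. The survey \cite{KMP} is a good source of background.

One always has $n(X^*)\leq n(X)$. K.~Boyko, V.~Kadets, M.~Mart\'{\i}n and D.~Werner \cite{BKMW} showed that the inequality can be strict, and even that $n(X)=1$ is compatible with $n(X^*)=n_0$. Afterwards, M.~Mart\'{\i}n proved that every dual space is an $L$-summand in the dual of a space with numerical index~$1$, and that $n(X^*)$ can be any number in $[n_0,1]$ when $n(X)=1$ \cite{Mar08}. He also showed that every separable space containing $c_0$ can be renormed so that $n(X)=1$ and $n(X^*)=n_0$ \cite{Mar09}.

These results concern one particular norm on $X^*$. The duals of the examples in \cite{BKMW}, for instance, are isomorphic to $\ell_1$, so they recover numerical index~$1$ after a renorming. Our purpose is to show that the loss can be permanent: {\slshape there is a Banach space $X$ with $n(X)=1$ such that $n(Y)<1$ for every Banach space $Y$ isomorphic to $X^*$.} We give an Asplund example of density $\aleph_1$ over each scalar field (Example~\ref{ex:main}) and a separable real example (Example~\ref{ex:sep}). In both, $n(X^*)=n_0$. No additional set-theoretic axioms are used.

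The classical obstructions to renorming with numerical index~$1$ are of no help here. They say that an infinite-dimensional real space $Y$ with $n(Y)=1$ contains $\ell_1$ if it has the Radon-Nikod\'ym property (RNP) \cite{LMP}, and that $Y^*$ contains $\ell_1$ in any case \cite{AKMMS}. By the second result, if $X$ is real and infinite-dimensional with $n(X)=1$, then $X^*$ contains $\ell_1$, and hence so does $X^{**}$. Thus $Y=X^*$ passes both tests. Moreover, the proofs of these results depend on the fact that there are only two real scalars of modulus one.

We therefore prove two new obstructions. The one in Section~\ref{sec:real} applies to certain duals of separable real spaces. The one in Section~\ref{sec:Z} holds over both fields and involves a reflexive space built for the purpose. Section~\ref{sec:examples} derives the examples, and Section~\ref{sec:positive} shows that $1$ is the only value which renormings of their duals omit.

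Some terminology remains to be fixed. Let $\T$ be the set of scalars of modulus one. A Banach space $Y$ has the \emph{alternative Daugavet property} (ADP) \cite{MO} if
$$
\max_{\omega\in\T}\|\Id+\omega T\|=1+\|T\|
$$
for every rank-one operator $T$ on $Y$. This equation is equivalent to $v(T)=\|T\|$ \cite[Lemma~2.3]{MO}, so numerical index~$1$ implies the ADP. A \emph{slice} of $B_Y$ is a set $\{y\in B_Y: \re g(y)>1-t\}$ with $g\in S_{Y^*}$ and $t>0$, and the \emph{$w^*$-slices} of $B_{Y^*}$ are those given by elements of $S_Y$. A point of $B_Y$ is \emph{denting} if it lies in slices of arbitrarily small diameter. It is a \emph{point of continuity} if the identity of $B_Y$ is weak-to-norm continuous there. We write $K(Y)$ for the $w^*$-closure of the set of extreme points of $B_{Y^*}$, so that $K(Y)=\T K(Y)$ and $B_{Y^*}=\ecc^{w^*}(K(Y))$.

The space $Y$ has the \emph{point of continuity property} (PCP) if every nonempty bounded set has nonempty relatively weakly open subsets of arbitrarily small diameter. In that case the points of continuity are weakly dense in $B_Y$. The PCP is an isomorphic property which passes to subspaces and finite sums; $\ell_1$ has it and $c_0$ does not. For clubs, stationary sets and the theorems of Fodor and Ulam we refer to \cite{Jech}.

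\section{The alternative Daugavet property in dual spaces}\label{sec:real}

The first lemma is essentially known (see \cite{AKMMS,LMP,MO}). We prove it in the form that we need.

\begin{lemma}\label{lem:adp}
Let $Y$ be a real or complex Banach space with the ADP.
\begin{enumerate}
\item[(a)] Let $S_1,\ldots,S_m$ be slices of $B_Y$, let $V$ be a $w^*$-open set meeting $K(Y)$, and let $\eps>0$. Then there are $f\in V\cap B_{Y^*}$ and $y_i\in S_i$ with $|f(y_i)|>1-\eps$ for all $i$.
\item[(b)] $|f(y)|=1$ for every $f\in K(Y)$ and every denting point $y$ of $B_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $V$ contains an extreme point of $B_{Y^*}$ and so, by Choquet's lemma, a $w^*$-slice. By induction, it suffices to find, for a $w^*$-slice $G$ and a slice $S$, a point $y\in S$ and a $w^*$-slice $G'\subset G$ on which $|f(y)|>1-\eps$. Let $G$ and $S$ be given by $x\in S_Y$ and $g\in S_{Y^*}$, and let $\theta>0$. The ADP provides $y\in B_Y$ and $\omega\in\T$ with $\|y+\omega g(y)x\|>2-\theta$. After rotating $y$, we have $g(y)>1-\theta$, whence $\|\overline\omega y+x\|>2-2\theta$. If $\theta$ is small, then $y\in S$, and
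$$
G'=\{f\in B_{Y^*}\ :\ \re f(\overline\omega y+x)>2-2\theta\}
$$
is as required.

(b) Given $f_0\in K(Y)$, apply (a) to a slice of diameter less than $\eps$ containing $y$ and to $V=\{f:|f(y)-f_0(y)|<\eps\}$. This gives $|f_0(y)|>1-3\eps$.
\end{proof}

A nonseparable dual of a separable space fails the RNP, so we cannot count on denting points there. Points of continuity serve as a substitute.

\begin{lemma}\label{lem:split}
Let $Y$ be a real Banach space with the ADP, let $y$ be a point of continuity of $B_Y$, and let $f\in K(Y)$. Then $y$ is a convex combination of at most two points of continuity of $B_Y$ at which $|f|=1$.
\end{lemma}

\begin{proof}
Suppose first that $y=\lambda p+(1-\lambda)q$ with $p,q\in B_{Y^{**}}$ and $0<\lambda\leq1$. Let $(p_\iota)$ and $(q_\kappa)$ be any nets in $B_Y$ which are $w^*$-convergent to $p$ and $q$. The product net $\lambda p_\iota+(1-\lambda)q_\kappa$ tends to $y$ weakly, hence in norm, so $(p_\iota)$ is norm-Cauchy. Thus $p\in Y$, the net $(p_\iota)$ converges in norm, and $p$ is a point of continuity. The same applies to $q$ when $\lambda<1$.

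By Bourgain's lemma (see \cite[\S2]{AKMMS}), every nonempty relatively weakly open subset of $B_Y$ contains a convex combination of slices. We apply this to the neighbourhoods of $y$, use Lemma~\ref{lem:adp}(a), and group the points $y_i$ according to the sign of the functional. We obtain nets $p_\iota,q_\iota\in B_Y$, $\lambda_\iota\in[0,1]$ and $f_\iota\in B_{Y^*}$ such that $f_\iota\to f$ in the $w^*$-topology and
$$
\lambda_\iota p_\iota+(1-\lambda_\iota)q_\iota\to y\ \text{ weakly},\qquad
f_\iota\bigl(\lambda_\iota p_\iota-(1-\lambda_\iota)q_\iota\bigr)\to1 .
$$
Along a subnet, $\lambda_\iota\to\lambda$, and $p_\iota,q_\iota$ have $w^*$-limits $p,q\in B_{Y^{**}}$. Then $y=\lambda p+(1-\lambda)q$. By the first paragraph, $\lambda_\iota p_\iota$ and $(1-\lambda_\iota)q_\iota$ converge in norm, so $f(\lambda p-(1-\lambda)q)=1$. Hence $f(p)=1$ if $\lambda>0$, and $f(q)=-1$ if $\lambda<1$.
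\end{proof}

In the next proof, the passage to the limit of a martingale is a standard device in the theory of the weak RNP (see \cite{Mus}), and the last paragraph follows an idea of \cite{LMP}.

\begin{theorem}\label{th:real}
Let $E$ be a separable real Banach space such that $E^*$ is nonseparable, has the PCP and does not contain $\ell_1$. Then no equivalent norm on $\ell_1\oplus E^*$ has the ADP.
\end{theorem}

\begin{proof}
Put $X_0=c_0\oplus E$, and suppose that $Y$ is the space $X_0^*=\ell_1\oplus E^*$ with an equivalent norm, not necessarily a dual one, which has the ADP. Note that $Y$ has the PCP. The space $E$ does not contain $\ell_1$, since otherwise $E^*$ would have $\ell_\infty$ as a quotient and would contain $\ell_1$. So $X_0$ is separable and does not contain $\ell_1$. This has two consequences for $Y^*=X_0^{**}$. Every element of $Y^*$ is the $w^*$-limit of a bounded sequence in $X_0$ \cite{OR}, and every point in the $w^*$-closure of a bounded subset of $Y^*$ is the limit of a sequence from that subset \cite{BFT}.

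Let $(x_j)$ be dense in $X_0\cap B_{Y^*}$. Each $x_j$ is the $w^*$-limit of a sequence in $\ec(K(Y))$. Collecting the functionals involved, we get a set $D=\{f_1,f_2,\ldots\}\subset K(Y)$ and a constant $c>0$ such that
\begin{equation}\label{eq:norming}
\|y\|\geq\sup_{f\in D}|f(y)|\geq\sup_j|x_j(y)|\geq c\|y\|\qquad(y\in Y).
\end{equation}
We claim that the bounded set
$$
U=\{u\in Y\ :\ |f(u)|=1\text{ for all }f\in D\}
$$
spans a dense subspace of $Y$.

Let $y$ be a point of continuity of $B_Y$. Repeated use of Lemma~\ref{lem:split} gives a martingale $(M_n)$ on $[0,1]$, relative to finite algebras $\Sigma_n$, whose values are points of continuity of $B_Y$, with $M_0=y$ and $|f_n(M_n)|=1$ for $n\geq1$. As $|f_j(M_n)|\leq1$, the martingale property forces $f_j(M_n)=f_j(M_j)$ a.e.\ for $n\geq j$. The bounded scalar martingales $(x_j(M_n))_n$ converge a.e. Hence $M_n$ converges a.e., in the topology $\sigma(Y,X_0)$, to a bounded function $M$ with values in $Y$.

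For $f\in X_0$, the function $f(M)$ is measurable for the $\sigma$-algebra generated by all the $\Sigma_n$, and its conditional expectation on $\Sigma_n$ is $f(M_n)$. Both facts extend to every $f\in Y^*$ by taking limits of bounded sequences from $X_0$. Therefore
$$
f(M)=\lim_n f(M_n)\ \text{ a.e.}\qquad\text{and}\qquad f(y)=\int_0^1f(M(t))\,dt\qquad(f\in Y^*).
$$
The first equality, applied to the countably many elements of $D$, gives $M\in U$ a.e. The second then shows that a functional vanishing on $U$ vanishes at $y$. Since the points of continuity are weakly dense in $B_Y$, the claim follows.

As $Y$ is nonseparable, $U$ is uncountable. So there are distinct $u_n\in U$ whose $\ell_1$-components converge in norm. By Rosenthal's $\ell_1$-theorem, we may assume that their $E^*$-components are weakly Cauchy. The vectors $y_n=(u_{2n}-u_{2n+1})/2$ are weakly null and take only the values $0,\pm1$ on $D$, hence also on $\overline D^{w^*}$. By \eqref{eq:norming} they have norm at least~$1$, so their closed span $Y_0$ is infinite-dimensional. For $f\in\overline D^{w^*}$, the sequence $(f(y_n))$ has finite support. Thus the restrictions of $\overline D^{w^*}$ to $Y_0$ form a countable compact space $L$, and $Y_0$ embeds into $C(L)$ by \eqref{eq:norming}. Every infinite-dimensional closed subspace of such a $C(L)$ contains $c_0$ \cite{PS}. This contradicts the PCP of $Y$.
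\end{proof}

\section{A nonseparable reflexive space}\label{sec:Z}

With complex scalars, a weakly convergent sequence of unimodular functions need not produce a copy of $c_0$, and a different argument is needed. We build a reflexive space in which certain sums of basis vectors are short, while vectors that oscillate on the same sets are long. Coding conditional structure into a weakly null family goes back to Maurey and Rosenthal \cite{MR}. Colourings of $\omega_1$ were used to construct Banach spaces in \cite{ALT,SS,Wark}.

For sets of ordinals, $F<G$ means that every element of $F$ is smaller than every element of $G$. We write $F(i)$ for the $i$-th element of a finite set $F$, and we identify an ordinal with the set of its predecessors. The colouring in the next lemma and its property \eqref{eq:colour} are due to S.~Todor\v cevi\'c \cite{Tod}; we include the short argument.

\begin{lemma}\label{lem:family}
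There is a family $\A$ of nonempty finite subsets of $\omega_1$, containing the singletons, with the following properties.
\begin{enumerate}
\item[(a)] If $A,B\in\A$ and $\alpha<\beta$ both lie in $A\cap B$, then $A\cap\alpha=B\cap\alpha$.
\item[(b)] If $k,N\in\N$ and $\F$ is an uncountable family of pairwise disjoint $k$-element subsets of $\omega_1$, then there are $F_1<\cdots<F_N$ in $\F$ such that $\{F_1(i),\ldots,F_N(i)\}\in\A$ for every $i\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix distinct points $\rho_\alpha\in\{0,1\}^{\N}$ and injections $\varphi_\alpha:\alpha\to\N$ for $\alpha<\omega_1$. Let $\Delta(\alpha,\beta)$ be the first place where $\rho_\alpha$ and $\rho_\beta$ differ. There are $\aleph_1$ maps from $\{0,1\}^\N$ to the finite subsets of $\omega_1$ which depend on finitely many digits. By Ulam's theorem, we can list them as $(h_\delta)_{\delta<\omega_1}$ so that each appears on a stationary set. For $\alpha<\beta$, let $\delta$ be the least ordinal in $[\alpha,\beta)$ with $\varphi_\beta(\delta)\leq\Delta(\alpha,\beta)$, or $\delta=\beta$ if there is none. Put $\kappa(\alpha,\beta)=h_\delta(\rho_\alpha)$.

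We claim that, for $\F$ as in (b) and finite sets $\tau_1,\ldots,\tau_k\subset\omega_1$, there are $F,G\in\F$ with
\begin{equation}\label{eq:colour}
F<G\qquad\text{and}\qquad\kappa(F(i),G(i))=\tau_i\quad(i\leq k).
\end{equation}
Passing to an uncountable subfamily, we may assume that there are $k$ distinct strings of the same length such that $\rho_{F(i)}$ begins with the $i$-th string for every $F\in\F$. Then one of our maps $h$ satisfies $h(\rho_{F(i)})=\tau_i$ for all $F$ and $i$. Write $\rho_F=(\rho_{F(i)})_{i\leq k}$, and call a product of $k$ basic clopen sets a box. After discarding countably many members of $\F$, each box containing some $\rho_F$ contains uncountably many.

There is a club of limit ordinals $\delta$ such that, for every such box $O$ and every $\gamma<\delta$, some $F\in\F$ satisfies $\rho_F\in O$ and $F\subset(\gamma,\delta)$. Take $\delta$ in this club with $h_\delta=h$, and take $G\in\F$ with $\min G>\delta$. Choose $G'\in\F\setminus\{G\}$ with
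$$
\Delta_i:=\Delta(G(i),G'(i))\geq\varphi_{G(i)}(\delta)\qquad(i\leq k).
$$
Let $\gamma<\delta$ bound the finitely many $\xi<\delta$ such that $\varphi_{G(i)}(\xi)\leq\Delta_i$ for some $i$. There is $F\in\F$ inside $(\gamma,\delta)$ such that $\rho_{F(i)}$ agrees with $\rho_{G'(i)}$ up to and including the place $\Delta_i$, for every $i$. Then $\Delta(F(i),G(i))=\Delta_i$ and $\kappa(F(i),G(i))=h_\delta(\rho_{F(i)})=\tau_i$, proving the claim.

Moreover, some $F\in\F$ satisfies \eqref{eq:colour} with uncountably many $G\in\F$. Otherwise, a recursion of length $\omega_1$ would give an uncountable subfamily for which the claim fails.

Let $\A$ consist of the nonempty finite sets $A$ such that $\kappa(\alpha,\beta)=A\cap\alpha$ whenever $\alpha<\beta$ belong to $A$. Property (a) is immediate. For (b), choose the $F_n$ successively. At stage $n$, apply the previous paragraph with $\tau_i=\{F_1(i),\ldots,F_{n-1}(i)\}$, let $F_n$ be the resulting $F$, and replace $\F$ by the uncountable family of the corresponding sets $G$.
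\end{proof}

\begin{definition}\label{def:Z}
A \emph{segment} is a nonempty set $A\cap I$, where $A\in\A$ and $I$ is an interval of $\omega_1$. For a segment $S=\{\alpha_1<\cdots<\alpha_m\}$ and a finitely supported scalar function $x$ on $\omega_1$, put
$$
|x|_S^2=|x(\alpha_1)|^2+\sum_{i<m}|x(\alpha_{i+1})-x(\alpha_i)|^2+|x(\alpha_m)|^2 .
$$
The real or complex space $Z$ is the completion of the finitely supported functions under the norm
$$
\|x\|_Z=\sup\Bigl\{\Bigl(\sum_{j=1}^l|x|_{S_j}^4\Bigr)^{1/4}\ :\ S_1<\cdots<S_l\text{ segments}\Bigr\}.
$$
\end{definition}

Clearly $\|x\|_{\ell_4}\leq\|x\|_Z\leq2\|x\|_{\ell_2}$. We write $e_\alpha^*$ for the coordinate functionals. The restriction $P_I$ to an interval $I$ is a contraction on $Z$, because $|P_Ix|_S=|x|_{S\cap I}$, where $|x|_\emptyset=0$.

\begin{prop}\label{prop:Z}
The space $Z$ has the following properties.
\begin{enumerate}
\item[(a)] If $x_1,\ldots,x_n$ are supported in intervals $I_1<\cdots<I_n$, then
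$$
\Bigl(\sum\|x_i\|_Z^4\Bigr)^{1/4}\leq\Bigl\|\sum x_i\Bigr\|_Z\leq\sqrt2\Bigl(\sum\|x_i\|_Z^2\Bigr)^{1/2}.
$$
\item[(b)] $Z$ is reflexive, and the $e_\alpha^*$ span a dense subspace of $Z^*$.
\item[(c)] $\|\chi_A\|_Z\leq2|A|^{1/4}$ for every $A\in\A$.
\item[(d)] Let $\|z_i\|_Z\leq R$, $\lambda_i\geq0$ and $\sum_i\lambda_i=1$. Suppose that $\sum_i\lambda_i|g(z_i)|^2\leq\sigma^2$ for every $g\in B_{Z^*}$. If $A\in\A$ and $r$ divides $|A|$, then
$$
\sum_{\alpha\in A}\sum_i\lambda_i|z_i(\alpha)|^2\leq r^2R^2+\frac{|A|\,\sigma^2}{\sqrt r}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
(a) The norm of $x_i$ can be computed with segments inside $I_i$, which gives the lower estimate. Each term in $|\sum x_i|_S^2$ involves at most two of the $x_i$, so $|\sum x_i|_S^2\leq2\sum|x_i|_S^2$. The triangle inequality in $\ell_2$ now gives the upper estimate.

(b) We show by induction that $Z_\delta=P_{[0,\delta)}Z$ is reflexive for $\delta<\omega_1$. A successor step adds one dimension. If $0=\beta_0<\beta_1<\cdots$ tends to $\delta$, the intervals $[\beta_n,\beta_{n+1})$ give a Schauder decomposition of $Z_\delta$ into reflexive spaces. By (a), it is shrinking and boundedly complete, so $Z_\delta$ is reflexive \cite{San}. Every separable subspace of $Z$ lies in some $Z_\delta$, so $Z$ is reflexive. If all coordinates of $x\in Z$ vanish, induction gives $P_{[0,\delta)}x=0$ for all $\delta$, and so $x=0$. By reflexivity, the span of the $e^*_\alpha$ is dense.

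(c) If $B\in\A$, then Lemma~\ref{lem:family}(a) shows that $A\cap B$ consists of an initial part of $B$ and at most one more point. Hence $|\chi_A|_S\leq2$ for every segment $S$. Among pairwise disjoint segments, at most $|A|$ meet $A$.

(d) Split $A$ into blocks $B$ of $r$ consecutive elements, and put $g_B=r^{-1}\sum_{\alpha\in B}e_\alpha^*$. Comparison with $\ell_4$ gives $\|g_B\|\leq r^{-1/4}$. For $z\in Z$,
$$
\sum_{\alpha\in B}|z(\alpha)|^2=\sum_{\alpha\in B}|z(\alpha)-g_B(z)|^2+r|g_B(z)|^2 .
$$
By the Cauchy--Schwarz inequality, the first sum on the right is at most
$$
r^2\sum_{j<r}\bigl|z(B(j+1))-z(B(j))\bigr|^2 .
$$
Adding over the blocks, we get $\sum_{\alpha\in A}|z(\alpha)|^2\leq r^2\|z\|_Z^2+r\sum_B|g_B(z)|^2$. Now average over $z=z_i$.
\end{proof}

\begin{theorem}\label{th:Z}
Let $W$ be a separable real or complex Banach space with the RNP. Then no equivalent norm on $W\oplus Z$ has the ADP.
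\end{theorem}

\begin{proof}
Suppose that $Y=(W\oplus Z,\|\cdot\|)$ has the ADP. Let $\|\cdot\|_0$ be the norm of $W\oplus_1Z$. We may assume that $\|\cdot\|\leq\|\cdot\|_0\leq C\|\cdot\|$. We regard $Z^*$ as the set of functionals vanishing on $W$.

Let $K=K(Y)$, and let $U$ be the weak closure of the set of denting points of $B_Y$. Since $Y$ has the RNP, Lemma~\ref{lem:adp}(b) gives
\begin{equation}\label{eq:UK}
B_Y=\ecc(U)\qquad\text{and}\qquad|f(u)|=1\quad(f\in K,\ u\in U).
\end{equation}
For $\delta<\omega_1$, put $P_\delta(w,z)=(w,P_{[0,\delta)}z)$. By Proposition~\ref{prop:Z}(b), each vector is fixed by $P_\delta$, and each functional by $P_\delta^*$, for all large $\delta$.

\smallskip
\emph{Step 1. There is a club $\Gamma$ of limit ordinals such that $P_\delta U\subset U$ and $P_\delta^*K\subset K$ for $\delta\in\Gamma$.}

Each space $P_\beta Y$ is separable. Choose a countable $U_\beta\subset U$ such that $P_\beta U_\beta$ is norm dense in $P_\beta U$. Choose also a countable $K_\beta\subset K$ which is dense in $K$ for pointwise convergence on $P_\beta Y$. Let $\Gamma$ be the club of limit ordinals $\delta$ such that $P_\delta$ fixes every point of $U_\beta$, and $P_\delta^*$ every point of $K_\beta$, for all $\beta<\delta$.

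Let $\delta\in\Gamma$ and $\beta_n\uparrow\delta$. Given $u\in U$, take $u_n\in U_{\beta_n}$ with $\|P_{\beta_n}(u_n-u)\|\to0$. The bounded sequence $(u_n)$ converges to $P_\delta u$ in norm in the $W$-component and coordinatewise in the $Z$-component. So it converges weakly, and $P_\delta u\in U$. Next, given $f\in K$, the points of $K_{\beta_n}$ approximate $f$ on finite subsets of $P_{\beta_n}Y$ and vanish on $\ker P_\delta$. Since $\bigcup_nP_{\beta_n}Y$ is dense in $P_\delta Y$, the functional $P_\delta^*f$ belongs to the $w^*$-closed set $K$.

\smallskip
\emph{Step 2. Selection of vectors and functionals.}

Let $\delta\in\Gamma$. By \eqref{eq:UK}, $U$ is not contained in $P_\delta Y$. Step~1 therefore provides $u_\delta$ and $v_\delta\neq0$ with
$$
u_\delta\in U,\qquad u_\delta+v_\delta\in U,\qquad P_\delta u_\delta=u_\delta,\qquad P_\delta v_\delta=0 .
$$
In particular, $\|v_\delta\|\leq2$. Take $f_\delta\in K$ with $|f_\delta(v_\delta)|=\|v_\delta\|$, and put
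$$
b_\delta=P_\delta^*f_\delta\in K,\qquad g_\delta=f_\delta-b_\delta\in Z^* .
$$
Both $v_\delta$ and $g_\delta$ are supported in a countable interval $I_\delta$ with first element $\delta$. After passing to a smaller club, these intervals are pairwise disjoint.

We now fix several constants, and the order in which we do so matters. We repeatedly use that a function with countable range is constant on a stationary subset of any given stationary set.

First, there is $0<a\leq1$ such that $\|v_\delta\|\geq a$ on a stationary set. Put $d=a^2/(64C)$. Choose finite combinations $h_\delta$ of the $e_\alpha^*$, $\alpha\in I_\delta$, with
\begin{equation}\label{eq:h}
\|g_\delta-h_\delta\|\leq\frac d{4C}.
\end{equation}
On a stationary subset, a single integer $m\geq1$ bounds both the number of nonzero coefficients of $h_\delta$ and the sum of their moduli. Fix $r\in\N$, and then $L$ and $\eta$, so that
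\begin{equation}\label{eq:const}
\frac{16C^4}{\sqrt r}\leq\frac{d^2}{2m^3},\qquad L=\frac{8C^2r^2m^3}{d^2},\qquad\eta=\frac1{\sqrt{8L}} .
\end{equation}

Next, choose $x_\delta\in Z$ with finite support in $I_\delta$, with (complex) rational coordinates, and with $\|v_\delta-x_\delta\|_Z\leq\eta$. Let $F_\delta\subset I_\delta$ be a nonempty finite set containing the supports of $x_\delta$ and $h_\delta$. On a stationary subset, the data
$$
k=|F_\delta|,\qquad t_j=x_\delta(F_\delta(j))\quad(j\leq k),\qquad J=\{j\ :\ F_\delta(j)\in\operatorname{supp}h_\delta\}
$$
do not depend on $\delta$. Note that $|J|\leq m$. Fix a multiple $N$ of $r$ so large that
\begin{equation}\label{eq:N}
N\geq2L\qquad\text{and}\qquad2N^{1/4}\sum_{j\leq k}|t_j|\leq\frac\eta2\sqrt N ,
\end{equation}
and put $\eps=a^2/(8N)$.

For each remaining $\delta$ there is $\beta<\delta$ with $\dist(u_\delta,P_\beta Y)<\eps/2$. By Fodor's theorem, one $\beta$ works for uncountably many $\delta$. Since $P_\beta Y$ is separable, uncountably many of the corresponding $u_\delta$ lie in one ball of radius $\eps/2$. Lemma~\ref{lem:family}(b) selects $\delta_1<\cdots<\delta_N$ among these indices such that
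$$
A_j:=\{F_{\delta_1}(j),\ldots,F_{\delta_N}(j)\}\in\A\qquad(j\leq k).
$$

From now on we write $n$ for the index $\delta_n$, and we put
$$
u=u_1,\qquad p=\sum_{n=1}^Nv_n,\qquad s=\frac{2L}N\leq1 .
$$
Then $\|u_n-u\|\leq\eps$ for every $n$. Since $\sum_nx_n=\sum_jt_j\chi_{A_j}$, parts (a) and (c) of Proposition~\ref{prop:Z} and \eqref{eq:N} give $\|p\|\leq(\frac12+\sqrt2)\eta\sqrt N\leq2\eta\sqrt N$. Therefore
\begin{equation}\label{eq:p}
s\|p\|^2\leq1 .
\end{equation}

\smallskip
\emph{Step 3. An upper estimate.}

Let $K_u=\{f\in K:f(u)=1\}$, so that $K=\T K_u$. Fix $f\in K_u$. From $|f(u_n+v_n)|=|f(u_n)|=1$ we get $2\re\bigl(\overline{f(u_n)}f(v_n)\bigr)=-|f(v_n)|^2$. As $|f(u_n)-1|\leq\eps$, it follows that
\begin{equation}\label{eq:quadratic}
\Bigl|\re f(v_n)+\tfrac12|f(v_n)|^2\Bigr|\leq2\eps .
\end{equation}
Since $\|v_n\|_Z\leq2C$, Proposition~\ref{prop:Z}(a) and duality yield $\sum_n|f(v_n)|^2\leq8C^2$. Adding up \eqref{eq:quadratic} and using $2N\eps\leq1/4$, we obtain
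\begin{equation}\label{eq:re}
-4C^2-\tfrac14\leq\re f(p)\leq\tfrac14 .
\end{equation}
By \eqref{eq:p} and \eqref{eq:re}, $|f(u+sp)|^2\leq1+\frac32s$ for every $f\in K_u$. Hence the vector
$$
y=\frac{u+sp}{1+s}
$$
has norm less than~$1$. By \eqref{eq:UK} and successive approximation, it is a countable convex combination $y=\sum_i\lambda_iw_i$ of points $w_i\in U$. Define a $w^*$-lower semicontinuous seminorm on $Y^*$ by
$$
q(f)=\Bigl(\sum_i\lambda_i|f(w_i-u)|^2\Bigr)^{1/2}.
$$
For $f\in K_u$ all the numbers $f(w_i)$ have modulus one, and so
\begin{equation}\label{eq:identity}
q(f)^2=2-2\re f(y)=\frac{2s}{1+s}\bigl(1-\re f(p)\bigr).
\end{equation}
By \eqref{eq:re}, this is at most $16C^2s$. Since $B_{Y^*}=\ecc^{w^*}(\T K_u)$, we conclude that
\begin{equation}\label{eq:upper}
q(f)\leq4C\sqrt s\,\|f\|\qquad(f\in Y^*).
\end{equation}

\smallskip
\emph{Step 4. A lower estimate and the contradiction.}

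Fix $n\leq N$. The positions of the supports give $g_n(u)=0$ and $g_n(p)=g_n(v_n)=f_n(v_n)$. In particular, there is $\omega\in\T$ such that both $\omega f_n$ and $\omega b_n$ belong to $K_u$. By \eqref{eq:quadratic},
$$
\re\omega g_n(p)\leq-\frac{a^2}2+2\eps\leq-\frac{a^2}4 .
$$
Thus \eqref{eq:identity} gives $q(f_n)^2-q(b_n)^2\geq sa^2/4$. With \eqref{eq:upper}, we get
$$
q(g_n)\geq q(f_n)-q(b_n)\geq\frac{sa^2/4}{8C\sqrt s}=2d\sqrt s .
$$
It follows from \eqref{eq:h} and \eqref{eq:upper} that $q(h_n)\geq d\sqrt s$. Hence $q(e^*_{F_n(j)})\geq d\sqrt s/m$ for some $j\in J$. A single $j\in J$ works for at least $N/m$ values of $n$, and for this $j$
$$
\sum_{\alpha\in A_j}q(e_\alpha^*)^2\geq\frac{d^2Ns}{m^3}.
$$

On the other hand, Proposition~\ref{prop:Z}(d) applies to the $Z$-components of the vectors $w_i-u$, with $R=2C$ and, by \eqref{eq:upper}, with $\sigma=4C^2\sqrt s$. Using \eqref{eq:const}, we find
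$$
\sum_{\alpha\in A_j}q(e_\alpha^*)^2\leq4C^2r^2+\frac{16C^4Ns}{\sqrt r}\leq4C^2r^2+\frac{d^2Ns}{2m^3}.
$$
The last two displays give $Ns\leq L$, whereas $Ns=2L$.
\end{proof}

\section{The counterexamples}\label{sec:examples}

It remains to realize the sums in Theorems~\ref{th:real} and~\ref{th:Z} as duals of spaces with numerical index~$1$. The method is that of \cite{BKMW,Mar08,Mar09}. Parovi\v cenko's theorem allows us to keep the added summand separable when $E$ is not.

\begin{prop}\label{prop:XE}
For every real or complex Banach space $E$ of density at most $\aleph_1$, there is a closed subspace $X(E)$ of $\ell_\infty$ containing $c_0$ such that $n(X(E))=1$ and, isometrically,
$$
X(E)/c_0\equiv E,\qquad X(E)^*\equiv\ell_1\oplus_1E^* .
$$
\end{prop}

\begin{proof}
Every nonempty compact Hausdorff space of weight at most $\aleph_1$ is a continuous image of $\beta\N\setminus\N$ \cite{Par}. Applying this to $(B_{E^*},w^*)$, we embed $E$ isometrically in $C(\beta\N\setminus\N)\equiv\ell_\infty/c_0$. Let $X(E)$ be its preimage in $\ell_\infty\equiv C(\beta\N)$.

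By \cite[Theorem~2.4]{BKMW}, a closed subspace of a space $C(\Omega)$ has numerical index~$1$ if it is C-rich, that is, if every nonempty open subset of $\Omega$ supports positive norm-one functions arbitrarily close to the subspace. Every nonempty open subset of $\beta\N$ contains some $n\in\N$, and $\chi_{\{n\}}\in X(E)$. So $n(X(E))=1$. Finally, $c_0$ is an $M$-ideal in $\ell_\infty$, hence in $X(E)$ \cite[Proposition~I.1.17]{HWW}, which gives the formula for the dual.
\end{proof}

We shall also use the identity
\begin{equation}\label{eq:sum}
n(Y_1\oplus_1Y_2)=\min\{n(Y_1),n(Y_2)\}
\end{equation}
from \cite[Proposition~1]{MP}. Here is our main result.

\begin{example}\label{ex:main}
{\slshape Over each scalar field, there is an Asplund subspace $X$ of $\ell_\infty$, of density $\aleph_1$, such that $n(X)=1$, $n(X^*)=n_0$, and no Banach space isomorphic to $X^*$ has numerical index~$1$, or even the ADP.}

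To see this, take a two-dimensional space $F$ with $n(F)=n_0$, and let
$$
X=X(F^*\oplus_\infty Z^*),
$$
where $Z$ is the reflexive space of Definition~\ref{def:Z}. By Proposition~\ref{prop:XE}, $n(X)=1$ and $X^*\equiv\ell_1\oplus_1F\oplus_1Z$. This dual has the RNP, so $X$ is Asplund, and $n(X^*)=n_0$ by \eqref{eq:sum}. The last assertion is Theorem~\ref{th:Z} for $W=\ell_1\oplus_1F$.
\end{example}

For real scalars we can exchange the Asplund property for separability.

\begin{example}\label{ex:sep}
{\slshape There is a separable real Banach space $X$ such that $n(X)=1$, $n(X^*)=0$, and no Banach space isomorphic to $X^*$ has numerical index~$1$, or even the ADP.}

Let $JT$ be the James tree space \cite{Jam}. It is separable, $JT^*$ has $\ell_2(\mathfrak c)$ as a quotient, and $JT^{**}$ is isomorphic to $JT\oplus\ell_2(\mathfrak c)$ \cite{LS}. Thus $JT^{***}$ has cardinality $\mathfrak c$, while $\ell_1^{**}$ has cardinality $2^{\mathfrak c}$, so $JT^*$ does not contain $\ell_1$. Also, $JT^*$ has the PCP (see \cite{Gir}). Hence $E=JT\oplus_\infty\ell_2^{(2)}$ satisfies the hypotheses of Theorem~\ref{th:real}. The space $X=X(E)$ is separable, and it has the stated properties by Proposition~\ref{prop:XE}, Theorem~\ref{th:real} and \eqref{eq:sum}, since $n(\ell_2^{(2)})=0$. By Sobczyk's theorem, it is isomorphic to $c_0\oplus JT$.
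\end{example}

\section{A positive result}\label{sec:positive}

The conclusion of the two examples cannot be strengthened to a uniform bound below~$1$. This follows from a theorem of C.~Finet, M.~Mart\'{\i}n and R.~Pay\'a \cite{FMP}: if an infinite-dimensional Banach space has a biorthogonal system whose cardinality equals its density, then every number in $[n_0,1)$ is the numerical index of an equivalent norm.

\begin{prop}
Let $X$ be as in Example~\ref{ex:main} or Example~\ref{ex:sep}. Then
$$
\{n(Y)\ :\ Y\text{ isomorphic to }X^*\}=[n_0,1).
$$
Moreover, Example~\ref{ex:main} remains valid with any $t\in[n_0,1)$ in place of $n_0$.
\end{prop}

\begin{proof}
The value $1$ has already been excluded. In the first case $X^*$ has density $\aleph_1$, and the unit vectors of $Z$ give a biorthogonal system of that size. In the second case $X^*$ has density $\mathfrak c$, and we lift the unit vectors of its quotient $\ell_2(\mathfrak c)$. So the quoted theorem gives the equality.

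The same theorem provides a renorming $Z_t$ of $Z$ with $n(Z_t)=t$. By reflexivity, the dual of $X(Z_t^*)$ is $\ell_1\oplus_1Z_t$. It has numerical index $t$ by \eqref{eq:sum}, and Theorem~\ref{th:Z} applies to it.
\end{proof}

Two cases are not settled by our arguments. We have no separable complex example. We also have no example with separable dual over either field, since both obstructions use nonseparability. A test question is whether $\ell_1\oplus\ell_2$ admits an equivalent norm with numerical index~$1$.

\end{document}
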